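# Pareto processes and their domains of attraction without exponent measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and de Haan characterized the simple Pareto process in three ways and identified its domain of attraction with that of a max-stable process. We prove both results directly. The characterization reduces to one change of variable. The domain-of-attraction theorem follows from counting the exceedances in a sample, and uses no earlier functional extreme value theory. The printed converse omits two hypotheses that its proof uses. We show that neither can be dropped, and give a necessary and sufficient condition.

## 1. Known results and what is new

The paper [1] has two main results.

**The characterization** is [1, Theorem 2.1]. Dombry and Ribatet [5] extended it to homogeneous risk functionals. The proof in [1], like the argument in the survey [6], checks a scaling identity on polar rectangles and then extends it to all Borel sets of functions. Section 2 obtains it for every Borel set at once. The old proof is already short, so this gain is modest.

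**The domain-of-attraction theorem** is [1, Theorems 3.1 and 3.2]. Its finite-dimensional predecessor is due to Rootzén and Tajvidi [7]. Theorem 3.1 is not proved in [1]. It is quoted as a variant of [3, Theorem 9.5.1], which builds on de Haan–Lin [2] and Giné–Hahn–Vatan [4]. Both directions of Theorem 3.2 are then reduced to that theory. The full argument therefore needs an exponent measure on function space, convergence of infinite measures, and a spectral decomposition. The survey [6] refers to [1] for the result. I know of no other proof that allows a spatially varying index.

The main simplification here is to replace that theory by two observations.

* If one observation is large and all the others are small, the sample maximum is close to the large one. So tightness of maxima gives tightness of exceedances.
* Above a threshold, the sample maximum is the maximum of a binomial number of excesses. Enough excesses cover the whole index set. So convergence of excesses gives convergence of maxima.

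Theorem 3.1 of [1] is proved along the way. The index set may be any compact metric space, and the marginal distributions need not be continuous.

**Tools.** Besides the portmanteau, continuous mapping and Prokhorov theorems, we use the following textbook facts.

* On a complete separable metric space, the Prokhorov metric is complete. A sequence of laws $\mu_n$ is tight if, for every $\varepsilon\in(0,1)$, some compact $K$ satisfies $\limsup_n\mu_n\{\operatorname{dist}(\cdot,K)>\varepsilon\}<\varepsilon$. See [10, Chapter 3, §§1–2].
* (Fisher–Tippett–Gnedenko; see [3, Chapter 1].) A nondegenerate max-stable law **on the real line** is the law of $\mu+\sigma(\Phi^\gamma-1)/\gamma$, where $\sigma>0$ and $P(\Phi\le y)=e^{-1/y}$ for $y>0$. At $\gamma=0$ the fraction means $\log\Phi$.

**Notation.** Let $S$ be a compact metric space, $C=C(S)$ with the supremum norm, and $C^+$ its nonnegative cone. Operations and inequalities are pointwise, and $\Rightarrow$ denotes convergence in law. A standard Pareto variable satisfies $P(Y>y)=1/y$ for $y\ge1$.

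## 2. The characterization

**Theorem 1** ([1, Theorem 2.1]). *Let $W$ be a random element of $C^+$ and let $\omega_0>0$. The following are equivalent.*

1. *$\|W\|/\omega_0$ is standard Pareto. For every $r>\omega_0$, conditioning on $\|W\|>r$ does not change the law of $\omega_0W/\|W\|$. Also $E(W(s)/\|W\|)>0$ for all $s$.*
2. *$\|W\|>\omega_0$ a.s. For every $r>1$ and every Borel set $A\subset\{f\in C^+:\|f\|\ge\omega_0\}$, we have $P(W\in rA)=r^{-1}P(W\in A)$. Also $E(W(s)/\|W\|)>0$ for all $s$.*
3. *$W=YV$, where $Y$ is standard Pareto, $V\in C^+$ is independent of $Y$, and $\|V\|=\omega_0$ a.s. Also $EV(s)>0$ for all $s$.*

Such a $W$ is called a *simple Pareto process*.

*Proof.* Rescale so that $\omega_0=1$. In statement 3, necessarily $V=W/\|W\|$. So the positivity condition is the same in all three statements, and it plays no further role.

*3 implies 2.* We have $\|W\|=Y>1$ a.s. The variable $1/Y$ is uniform on $(0,1)$, and $V\in uA$ is impossible for $u>1$. Hence
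$$P(W\in A)=\int_0^\infty P(V\in uA)\,du .$$
Replacing $A$ by $rA$ divides the integral by $r$.

*2 implies 1.* The choice $A=\{f\in C^+:\|f\|>1,\ f/\|f\|\in B\}$ gives
$$P(\|W\|>r,\ W/\|W\|\in B)=r^{-1}P(W/\|W\|\in B)$$
for all Borel $B$ and all $r>1$. This is statement 1.

*1 implies 3.* Statement 1 says that $Y=\|W\|$ is standard Pareto and independent of $V=W/\|W\|$. ∎

The integral is the familiar polar formula for a homogeneous measure (see, for example, [9, §3]), written in the variable $u=1/y$.

## 3. The domain-of-attraction theorem

For $y>0$ and $x\in\mathbb R$, put
$$h_\gamma(y)=\frac{y^\gamma-1}{\gamma},\qquad g_\gamma(x)=(1+\gamma x)_+^{1/\gamma}\in[0,\infty],$$
with $h_0=\log$ and $g_0=\exp$. Both functions are jointly continuous, and
$$g_\gamma(x)>y\iff x>h_\gamma(y),\qquad g_\gamma\bigl(k^\gamma x+h_\gamma(k)\bigr)=k\,g_\gamma(x).\tag{1}$$

Let $X,X_1,X_2,\dots$ be i.i.d. in $C$, and let $M_n=\max_{i\le n}X_i$. A process $\eta$ in $C$ is *max-stable* if its margins are nondegenerate and, for every $k$, the maximum of $k$ independent copies has the law of $c_k\eta+d_k$ for some $c_k>0$ and $d_k$ in $C$.

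Given $\gamma\in C$ and functions $a_t>0$, $b_t$ in $C$, indexed by large real $t$, write
$$D_t=\frac{X-b_t}{a_t},\qquad T_t=g_\gamma(D_t),\qquad p_t=P(X\not\le b_t),\qquad P_t=P(\,\cdot\mid X\not\le b_t).$$
Note that $\{X\not\le b_t\}=\{\|T_t\|>1\}$.

A path of $T_t$ can be infinite where $\gamma<0$. For such processes, convergence in $C$ means that infinite paths have probability tending to zero, and that convergence holds once they are replaced by a fixed function.

The marginal condition is
$$\sup_{s\in S}\bigl|\,tP(T_t(s)>y)-1/y\,\bigr|\to0\quad\text{for every }y>0.\tag{2}$$
This is [1, (3.2)] with $x=h_{\gamma(s)}(y)$. We read the uniformity there as locally uniform on $\{(s,x):1+\gamma(s)x>0\}$. By monotonicity in $x$, that is equivalent to (2).

**Theorem 2.** *The following are equivalent. Each statement asserts that normalizing functions with the given properties exist.*

* **(M)** *$\eta_n:=(M_n-b_n)/a_n\Rightarrow\eta$ in $C$, where $\eta$ is max-stable and $P(\eta(s)\le x)=\exp(-1/g_{\gamma(s)}(x))$ for some $\gamma\in C$.*
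* **(R)** *Condition (2) holds. Under $P_t$, the law of $\|T_t\|$ converges to the standard Pareto law, and the law of $T_t/\|T_t\|$ converges to some law $\rho$.*
* **(P)** *Condition (2) holds. Under $P_t$, $T_t\Rightarrow W$, a simple Pareto process with $\omega_0=1$.*
* **(E)** *$tp_t\to\theta\in(0,\infty)$. Under $P_t$, $D_t^+\Rightarrow Z$ in $C$, where the law of each $Z(s)$ has at least two support points in $(0,\infty)$.*

*Moreover, (M) and (R) each imply (P) with the same normalizing functions. For (M), these are extended by $a_t=a_{\lfloor t\rfloor}$ and $b_t=b_{\lfloor t\rfloor}$.*

The equivalence of (M) and (R) is [1, Theorem 3.1]. That they imply (P) is [1, Theorem 3.2(1)]. The converse takes the following form.

**Corollary 3** ([1, Theorem 3.2(2)], with its implicit hypotheses stated). *Let $\tilde a_u>0$ and $\tilde b_u$ belong to $C$. Suppose that, given $X\not\le\tilde b_u$, the process $(X-\tilde b_u)/\tilde a_u$ converges in law in $C$ to $\tilde Z$ as $u\to\infty$. Suppose also that*

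* **(H1)** *$tP(X\not\le\tilde b_{u(t)})\to1$ for some $u(t)\to\infty$;*
* **(H2)** *the law of each $\tilde Z(s)$ has at least two support points in $(0,\infty)$.*

*Then (M) and (R) hold.*

Indeed, (E) holds with $a_t=\tilde a_{u(t)}$, $b_t=\tilde b_{u(t)}$ and $Z=\tilde Z^+$. The thresholds need not increase.

The proof in [1] uses (H1), with exact equality, in its first line. It needs (H2) to reach its equation (3.6). Section 7 shows that the statement is false if either is omitted. The use of positive parts in (E) follows the finite-dimensional formulation in [8, §2.2].

We prove that (M) implies (P), that (P) implies (E), and that (E) implies (M). We also prove that (P) and (R) are equivalent. One remark is used twice.

> **(★)** If a continuous process lies in a given open set at the point $s$ with positive probability, then with positive probability it lies in that set throughout some fixed closed ball around $s$.

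This follows by taking the union over the balls of radius $1/j$.

## 4. From maxima to exceedances: (M) implies (P)

It suffices to consider integer $t=n$.

**Step 1: distribution functions.** Put $\xi=g_\gamma(\eta)$, so that $P(\xi(s)\le y)=e^{-1/y}$. The margins of $\eta$ force $c_k=k^\gamma$ and $d_k=h_\gamma(k)$. By (1), the maximum of $k$ independent copies of $\xi$ therefore has the law of $k\xi$.

For any $w:S\to(0,\infty]$, the monotone function $F(r)=P(\xi\le rw)$ thus satisfies $F(kr)^k=F(r)$. So, first for rational and then for all $r>0$,
$$P(\xi\le rw)=e^{-\Lambda(w)/r},\qquad\text{with }\Lambda(w)\in[0,\infty].\tag{3}$$

By (★), each point has a ball on which $\xi<1$ with positive probability. Take $w=1$ on that ball and $w=\infty$ elsewhere. Then $\Lambda(w)<\infty$, so $\xi$ is a.s. bounded on the ball by (3). Compactness gives $\|\xi\|<\infty$ a.s. Hence $\Lambda(w)<\infty$ whenever $\inf w>0$. In particular, $\theta:=\Lambda(1)\in[1,\infty)$.

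The process $m_n=g_\gamma(\eta_n)$ is the maximum of $n$ independent copies of $T_n$. The map $f\mapsto g_\gamma(f)$ is continuous on the open subset of $C$ where it is finite, so $m_n\Rightarrow\xi$.

As $(n,s')\to(\infty,s)$, we obtain
$$P(T_n(s')\le y)^n=P(m_n(s')\le y)\to e^{-1/y}.$$
Taking logarithms and using compactness gives (2).

If $\inf w>0$, the functional $f\mapsto\sup(f/w)$ is continuous. So $P(T_n\le rw)^n\to e^{-\Lambda(w)/r}$, that is,
$$nP(T_n\not\le rw)\to\Lambda(w)/r.\tag{4}$$
In particular, $np_n\to\theta$, and $P_n(\|T_n\|>r)\to1/r$ for $r\ge1$.

**Step 2: tightness.** Fix $\varepsilon\in(0,1)$ and a compact set $K\subset C$. Suppose one of the $n$ copies of $T_n$ has norm greater than $1$ and distance greater than $\varepsilon$ from $K$, while all the others have norm at most $\varepsilon$. Then $m_n$ is within $\varepsilon$ of that copy, so $m_n\notin K$. (An infinite path counts as infinitely far from $K$.) The $n$ choices of the large copy give disjoint events. Therefore
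$$np_n\;P_n\bigl(\operatorname{dist}(T_n,K)>\varepsilon\bigr)\;P(\|T_n\|\le\varepsilon)^{n-1}\le P(m_n\notin K).\tag{5}$$

By (4), the product of the two outer factors on the left tends to $\theta e^{-\theta/\varepsilon}$. Since $m_n$ converges, we can choose $K$ with $\limsup P(m_n\notin K)<\varepsilon\theta e^{-\theta/\varepsilon}$. Then $\limsup P_n(\operatorname{dist}(T_n,K)>\varepsilon)<\varepsilon$. So the laws of $T_n$ under $P_n$ are tight.

**Step 3: the limit.** Let $W$ be a subsequential limit. By Step 1, $\|W\|$ is standard Pareto. So for $r\ge1$, along the subsequence, the law of $T_n/r$ given $\|T_n\|>r$ converges to the law of $W/r$ given $\|W\|>r$.

On the other hand, for $\inf w>0$, (4) gives
$$P\bigl(T_n/r\le w\bigm|\|T_n\|>r\bigr)=\frac{P(T_n\not\le r(w\wedge1))-P(T_n\not\le rw)}{P(T_n\not\le r)}\to\frac{\Lambda(w\wedge1)-\Lambda(w)}{\theta}.\tag{6}$$
With $w=\infty$ off a finite set, these limits determine the finite-dimensional distributions of the limit law. They depend neither on the subsequence nor on $r$.

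Hence $T_n\Rightarrow W$ under $P_n$, and $W/r$ given $\|W\|>r$ has the law of $W$. Finally, by the portmanteau theorem,
$$P(W(s)\ge1)\ge\lim P_n(T_n(s)>1)=1/\theta>0.$$
Thus $W$ satisfies statement 1 of Theorem 1. ∎

The limit in (6) is the Rootzén–Tajvidi formula [7]. Inequality (5) adapts to maxima the classical "exactly one jump" bound for compound Poisson laws (compare [11]).

## 5. From exceedances to maxima

### (P) implies (E)

When $T_t$ is finite, $D_t^+=h_\gamma(T_t\vee1)$. So $D_t^+\Rightarrow Z:=h_\gamma(W\vee1)$ under $P_t$.

Write $W=YV$ as in Theorem 1. Then $W(s)$ has no positive atom, and $P(W(s)>y)=EV(s)/y>0$ for $y\ge1$. This gives the support condition on $Z(s)$. It also gives
$$tp_t=\frac{tP(T_t(s)>1)}{P_t(T_t(s)>1)}\to\frac1{EV(s)}.\qquad∎$$

### (E) implies (M)

Rescale $t$ so that $\theta=1$. For $r\ge1$, put
$$A_{t,r}=\frac{a_{rt}}{a_t},\qquad B_{t,r}=\frac{b_{rt}-b_t}{a_t},\qquad\text{so that}\quad D_t=A_{t,r}D_{rt}+B_{t,r}.$$

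**Step 1: $A_{t,r}\to\alpha_r>0$ and $B_{t,r}\to\beta_r$ in $C$.** This is Khinchin's convergence-of-types argument, applied at a moving point.

Fix $s$. For $y\in J:=(0,P(Z(s)>0))$, define
$$Q(y)=\inf\{x:P(Z(s)>x)\le y\},\qquad q_t(s',y)=\inf\{x:tP(D_t(s')>x)\le y\}.$$
The function $Q$ is positive and monotone on $J$. By the support condition, it is not constant.

Let $(t,s')\to(\infty,s)$. By (E), $tP(D_t(s')>x)\to P(Z(s)>x)$ at continuity points $x>0$. Hence $q_t(s',y)\to Q(y)$ at continuity points $y\in J$. In the identity
$$q_t(s',y/r)=A_{t,r}(s')\,q_{rt}(s',y)+B_{t,r}(s'),$$
both quantiles therefore converge for all but countably many $y\in J$.

Choose two such $y$ with different values of $Q$, and solve the two linear equations. This shows that $A_{t,r}(s')$ and $B_{t,r}(s')$ have finite limits $\alpha_r(s)$ and $\beta_r(s)$ as $(t,s')\to(\infty,s)$. Since $S$ is compact, the convergence is uniform.

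In the limit, $Q(y/r)=\alpha_r(s)Q(y)+\beta_r(s)$ for all but countably many $y\in J$. If $\alpha_r(s)=0$, then $Q$ is constant on $J/r$, which is false for $r$ near $1$. By telescoping, $\alpha_{r^j}=\alpha_r^{\,j}$. So $\alpha_r(s)>0$ for all $r\ge1$.

**Step 2: $\eta_n=(M_n-b_n)/a_n$ converges.** Fix an integer $k\ge1$ and put $t=n/k$. The process
$$\zeta_{n,k}:=\Bigl(\frac{M_n-b_t}{a_t}\Bigr)^+=(A_{t,k}\eta_n+B_{t,k})^+$$
is distributed as the maximum of a Binomial$(n,p_t)$ number of independent processes, each having the law of $D_t^+$ under $P_t$. The empty maximum is $0$. Since $np_t\to k$, conditioning on this number gives
$$\zeta_{n,k}\Rightarrow\zeta_k:=\max(0,Z_1,\dots,Z_{N_k}).$$
Here the $Z_i$ are independent copies of $Z$, and $N_k$ is an independent Poisson variable of mean $k$.

By Step 1, $\eta_{n,k}:=(\zeta_{n,k}-B_{t,k})/A_{t,k}$ converges in law as $n\to\infty$. It equals $\eta_n$ whenever $\min_S\zeta_{n,k}>0$.

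By (★), we can cover $S$ by finitely many balls $G_j$ with $\pi_j:=P(Z>0\text{ on }G_j)>0$. The portmanteau theorem gives
$$\limsup_nP(\eta_n\ne\eta_{n,k})\le P(\min_S\zeta_k=0)\le\sum_je^{-k\pi_j}.\tag{7}$$
The right side tends to $0$ as $k\to\infty$. So the laws of $\eta_n$ form a Cauchy sequence in the Prokhorov metric, and $\eta_n\Rightarrow\eta$ for some $\eta$ in $C$.

**Step 3: standard form.** The process $\eta^+$ has the law of $\zeta_1$. Hence $0<P(\eta(s)>0)<1$, and the margins of $\eta$ are nondegenerate.

The maximum of $k$ independent copies of $\eta_n$ has the law of $A_{n,k}\eta_{kn}+B_{n,k}$. Letting $n\to\infty$ shows that $\eta$ is max-stable.

By the one-dimensional Fisher–Tippett–Gnedenko theorem, the quantile of $\eta(s)$ at level $e^{-1/y}$ has the form
$$v_y(s)=\mu(s)+\sigma(s)h_{\gamma(s)}(y),\qquad\sigma(s)>0.$$
It is continuous in $s$, because $\eta(s')\Rightarrow\eta(s)$ as $s'\to s$ and the limit has a continuous quantile function. Now
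$$\mu=v_1,\qquad 2^\gamma=\frac{v_4-v_2}{v_2-v_1},\qquad\sigma=\frac{v_2-v_1}{h_\gamma(2)},$$
so $\mu$, $\gamma$ and $\sigma$ are continuous. Thus (M) holds with normalizing functions $a_n\sigma$ and $b_n+a_n\mu$. ∎

## 6. Radius and angle: (P) is equivalent to (R)

Condition (P) implies (R) by the continuous mapping theorem.

Assume (R). We first compare two thresholds, using the marginal standardization of [2]. Put $L(s)=1/\bar F_s(X(s))$, where $\bar F_s(x)=P(X(s)>x)$. Put also $c_t(s,y)=1/(tP(T_t(s)>y))$. By (1) and monotonicity,
$$L(s)/t\ge c_t(s,y)\ \text{ if }T_t(s)>y,\qquad L(s)/t\le c_t(s,y)\ \text{ if }T_t(s)\le y.$$
By (2), $c_t(s,y)\to y$ uniformly in $s$.

Fix $\kappa>0$ and let $y$ run over a fine finite grid in $(0,\kappa]$. It follows that $T_t\wedge\kappa-(L/t)\wedge\kappa\to0$, uniformly over $S$ and over the sample space. For fixed $r>1$, apply this at $t$ with level $\kappa$ and at $rt$ with level $\kappa/r$. We obtain nonrandom $\delta_t\to0$ such that
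$$\|T_t\wedge\kappa-(rT_{rt})\wedge\kappa\|\le\delta_t.$$

This has two consequences.

* Take $\kappa>r$. For large $t$, $\|T_{rt}\|>1$ implies $\|T_t\|>1$. So $P_{rt}=P_t(\,\cdot\mid\|rT_{rt}\|>r)$.
* Take $\kappa$ large. Since $\|T_t\|$ converges in law under $P_t$, we have $\|rT_{rt}-T_t\|\to0$ in $P_t$-probability.

Along any sequence $t\to\infty$, the laws of $T_t$ under $P_t$ are tight, because the radius and the angle both converge. Let $W$ be a subsequential limit. Then $Y=\|W\|$ is standard Pareto, and $V=W/\|W\|$ has law $\rho$.

Along the same subsequence, $rT_{rt}\Rightarrow W$ under $P_t$. Condition on the continuity set $\{\|f\|>r\}$ and apply (R) at $rt$. This shows that $V$ given $Y>r$ also has law $\rho$. So $Y$ and $V$ are independent, the limit law is unique, and $T_t\Rightarrow W$ under $P_t$.

Finally, $EV(s)=P(W(s)>1)=\lim P_t(T_t(s)>1)$. By (2), this does not depend on $s$. It cannot vanish for every $s$, since $V$ is continuous, $S$ is separable and $\|V\|=1$. Hence (P) holds, and Theorem 2 is proved. ∎

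## 7. Why (H1) and (H2) are needed

In both examples, $S$ is a single point and $X$ has a continuous distribution. The thresholds increase strictly, and the exceedance probabilities tend to zero. All the printed hypotheses of [1, Theorem 3.2(2)] hold.

Let $U(t)$ be the $(1-1/t)$-quantile of $X$. If the conclusion of that theorem held, inverting (2) would give
$$\frac{U(ty)-U(t)}{a_t}\to h_\gamma(y)\qquad(y>0).\tag{8}$$

**(H1) without (H2).** Let $X=-e^{-Y}$ with $Y$ standard Pareto. Take $\tilde b_u=-e^{-u}$ and $\tilde a_u=e^{-u}$ for $u\ge1$. The exceedance probability is $1/u$. Given $Y>u$, the normalized excess $1-e^{-(Y-u)}$ converges in law to the constant $1$.

Here $U(t)=-e^{-t}$, so $(U(4t)-U(t))/(U(2t)-U(t))\to1$. But (8) requires the limit $1+2^\gamma>1$.

**(H2) without (H1).** We use a variant of von Mises' classical example. Let $P(X>x)=e^{-\psi(x)}$ for $x\ge0$, where $\psi(x)=x+\frac12\sin x$. Take $\tilde b_u=2\pi\lfloor u\rfloor-1/u$ and $\tilde a_u=1$ for $u\ge1$. The excess converges in law to $X$ itself.

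Here $U(t)=\psi^{-1}(\log t)$, so $U(te^{2\pi j})-U(t)=2\pi j$. With $j=1,2$, condition (8) forces $\gamma=0$ and $a_t\to1$. It then requires $U(te^\pi)-U(t)\to\pi$. This difference is periodic in $\log t$, so it would have to equal $\pi$ identically. That would mean $\psi(x+\pi)=\psi(x)+\pi$ for all $x\ge0$, which is false.
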